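\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cory}[theo]{Corollary}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PA}{\mathscr P}
\newcommand{\Hi}{\mathcal H}
\DeclareMathOperator{\dv}{div}

\title{\textbf{A uniform bound for the critical periodic orbits of Loud's centers\\ of arbitrary degree and of other Liouvillian centers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The analogue of Hilbert's 16th Problem for the period function asks whether the number of critical periodic orbits of a polynomial center can be bounded in terms of its degree. We study this question for the centers whose invariant area form has a rational Liouville vector field. They include, in every degree, all the systems with an integrating factor that depends on one variable, and in particular all those of the form $\dot x=A(x)y$, $\dot y=B(x)+C(x)y^2$. Our main result (Theorem~A) bounds their number of critical periodic orbits in terms of a Hilbert number. Together with the recent finiteness theorem for the Hilbert numbers, this answers the question affirmatively for the whole class, with no assumption on the polycycle that bounds the period annulus. For the generalized Loud's centers
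\[
 -y(1-Bx^{n-1})\partial_x+(x+Dx^n+Fx^{n-2}y^2)\partial_y
\]
we obtain a bound that does not even depend on $n$ (Theorem~B). For odd $n$ we show, by an independent argument, that the exact bound is one (Theorem~C).
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $X=P\partial_x+Q\partial_y$ be a planar polynomial vector field. By a \emph{period annulus} of $X$ we mean an open annulus $\PA$ foliated by periodic orbits, the main example being the largest such annulus around a center. If these orbits are labelled by an analytic parameter $h$, then their periods define an analytic function $T(h)$, the \emph{period function}. An orbit is \emph{critical} when it corresponds to an isolated zero of $T'$. Throughout the paper critical periodic orbits are counted without multiplicity.

Critical periodic orbits play the role that limit cycles have in Hilbert's 16th Problem, and the first question about them is whether their number is uniformly bounded in a given family. The most studied case is
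\begin{equation}\label{loud}
 \dot x=-y+Bx^{n-1}y,\qquad \dot y=x+Dx^n+Fx^{n-2}y^2 .
\end{equation}
For $n=2$ these are the reversible quadratic centers, or Loud's centers, for which Chicone \cite{Ch} conjectured the bound two. For $n\geqslant3$ they are known as generalized Loud's centers. The earlier results closest to ours are the following.

\begin{itemize}
\item For $n=2$, Chicone and Jacobs \cite{CJ} prove that at most two critical periodic orbits bifurcate from the center. Mar\'in and Villadelprat \cite{MV22} obtain the same bound at the outer boundary of the period annulus, except along two segments of parameters. They also show that a uniform bound for the family would follow if the criticality were finite on these segments.

\item For $n\geqslant3$, Villadelprat \cite{V12} shows that the exact number of critical periodic orbits that can bifurcate from the center is two for even $n$ and one for odd $n$. In the odd case, Mar\'in and Villadelprat \cite{MV13} study the outer boundary and propose a conjectural global bifurcation diagram.

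\item For Hamiltonian systems $T$ is an Abelian integral. Uniform bounds for the zeros of such integrals go back to Varchenko \cite{Var} and Khovanskii \cite{Kh}, and explicit ones are given in \cite{BNY,DLS}. For Darboux first integrals there are locally uniform bounds under genericity assumptions \cite{BM,Nov}. The family \eqref{loud} leads beyond both settings, since its first integral involves an incomplete Beta function.
\end{itemize}

Let $\Hi(d)$ be the \emph{Hilbert number}, that is, the supremum of the number of limit cycles of the planar polynomial vector fields of degree at most $d$. The main theorem of the recent preprint \cite{O} asserts that
\begin{equation}\label{fin}
 \Hi(d)<\infty\quad\text{for every }d .
\end{equation}
This does not apply directly to the period function. If $R$ is an integrating factor of $X$, then the limit cycles of a polynomial perturbation of $X$ are governed by integrals $\oint Rf\,dt$ with $f$ polynomial. In contrast, $T=\oint dt$, and $T'$ is of the form $\oint R^{-1}f\,dt$ with $f$ rational. The difference matters when $R$ is transcendental, as happens in \eqref{loud}. We overcome it with the help of the following notion.

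\begin{defi}
An \emph{integrating factor} of $X$ on $\PA$ is a positive analytic function $R$ on $\PA$ with $\dv(RX)=0$. A \emph{Liouville field} for $R$ is a vector field $Y$ on $\PA$ with
\[
 \dv(RY)=R .
\]
A function, one-form or vector field is \emph{rational of degree at most $n$ on $\PA$} if it is obtained by dividing a polynomial one of degree at most $n$ by a polynomial of degree at most $n$ that is positive on $\PA$.
\end{defi}

By Singer's theorem \cite{Si}, the existence of an integrating factor with $dR/R$ rational characterizes Liouvillian integrability.

\begin{bigtheo}\label{A}
Let $\PA$ be a period annulus of a polynomial vector field $X=P\partial_x+Q\partial_y$ of degree at most $n$, with $n\geqslant2$. Suppose that there are an integrating factor $R$ and a Liouville field $Y$ such that $dR/R$ and $Y$ are rational of degree at most $n$ on $\PA$. Then $\PA$ contains at most
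\[
 (n+1)\,\Hi(85n^2)+n
\]
critical periodic orbits. The hypothesis holds on every period annulus of $X$ if the quotient $(\dv X)/P$ depends only on $x$.
\end{bigtheo}

The last condition says that $X$ has an integrating factor depending only on $x$. It is satisfied by the Hamiltonian systems and by
\begin{equation}\label{type}
 \dot x=-y\,a(x^m),\qquad \dot y=x\,b(x^m)+x^{m-1}c(x^m)\,y^2 ,
\end{equation}
where $a,b,c$ are polynomials and $m\geqslant1$ is an integer. Every center of a system $\dot x=A(x)y$, $\dot y=B(x)+C(x)y^2$ takes this form, with $m=1$, after a translation. For these systems we get a better bound, from which $m$ is absent.

\begin{bigtheo}\label{B}
Let $d\geqslant1$ and suppose that $\deg a\leqslant d$, $\deg b\leqslant d$ and $\deg c\leqslant d-1$. If the origin is a center of \eqref{type}, then it has at most $\Hi(33d+121)$ critical periodic orbits, whatever the value of $m$. In particular, the center at the origin of \eqref{loud} has at most $\Hi(154)$ critical periodic orbits for all $n\geqslant2$ and all $(B,D,F)\in\R^3$.
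\end{bigtheo}

In odd degree the optimal bound can be computed.

\begin{bigtheo}\label{C}
Let $n\geqslant3$ be odd and set $\alpha=nD+F-B$ and $\beta=D(F-nB)$. The following assertions hold for the center at the origin of \eqref{loud}:
\begin{enumerate}[$(a)$]
\item It is isochronous if and only if $\alpha=\beta=0$.
\item If $\alpha\beta\geqslant0$ and $(\alpha,\beta)\neq(0,0)$, then $T'$ never vanishes.
\item If $\alpha\beta<0$, then $T$ has at most one critical point. When it exists, it is a nondegenerate minimum for $\alpha>0$ and a nondegenerate maximum for $\alpha<0$.
\end{enumerate}
\end{bigtheo}

Some comments on the scope of these results and on their proofs are in order.

\begin{itemize}
\item The inequalities in Theorems \ref{A} and \ref{B} are proved here in full and do not use \cite{O}. That their right-hand sides are finite is exactly \eqref{fin}, which we quote and which is all we need from that preprint. With it, the case $n=2$ of \eqref{loud} in Theorem~\ref{B} is the existential statement sought in \cite{MV22}, and the same constant serves in all degrees.

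\item We do not use asymptotic expansions at the polycycle. Following the classical relation between period and action, we write $T=M'$, where $M$ is the Melnikov function of the perturbation $X+\varepsilon Y$. We then glue three copies of this perturbation into a single polynomial vector field whose limit cycles detect a second difference of $M$. The essential point is that the degree of this field depends neither on the step of the difference nor on the accuracy of the gluing.

\item Theorem~\ref{C} does not depend on \eqref{fin}, and the bound one is attained by \cite{V12}. Since the critical point is nondegenerate, no bifurcation occurs at the interior of the period annulus of a non-isochronous center. This is the global information that the analysis of the two boundaries in \cite{V12,MV13} cannot provide. The proof adapts a technique of Korman, Li and Ouyang \cite{KLO} for boundary value problems.

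\item We do not settle the existential problem for all polynomial centers, nor even for all the Liouvillian ones, because a rational Liouville field is needed. Nor do we reach the value two of Chicone's conjecture.
\end{itemize}

The rest of the paper has the following structure. Section~\ref{s2} bounds the fixed points of compositions of transition maps by Hilbert numbers. Section~\ref{s3} relates the period function to Melnikov functions and bounds the sign changes of their derivatives. Section~\ref{s4} treats the generalized Loud's centers of odd degree, and Section~\ref{s5} contains the proofs of Theorems \ref{A} and \ref{B}. The gluing lemma is proved in Appendix~\ref{ap}.

\section{Transition maps vs limit cycles}\label{s2}

We say that a function has \emph{at least $N$ sign changes} on an interval if it takes nonzero values of alternating signs at some points $s_0<\dots<s_N$ of that interval. An upper bound for the number of sign changes is therefore inherited by pointwise limits.

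\begin{defi}
Let $J$ be a compact interval. A map $\varphi:J\to\R$ is a \emph{crossing map of degree $d$} if there is a polynomial vector field of degree at most $d$ with the following property. For each $s\in J$, the positive semiorbit of $(0,s)$ runs through the strip $\{0<x<1\}$ until it reaches $(1,\varphi(s))$, and it is transverse to the boundary of the strip at both points. A \emph{chain of type $(k,d)$} is a composition, defined on a compact interval, of at most $k$ crossing maps of degree $d$ and any number of invertible affine maps of $\R$.
\end{defi}

Crossing maps are increasing, because distinct orbits are disjoint. The inverse of a crossing map is another one of the same degree, as one sees by applying $x\mapsto1-x$ and reversing time. The next lemma provides the chains that we shall need.

\begin{lem}\label{pass}
Let $Z$ be a polynomial vector field of degree at most $d$ and let $\Omega$ be a closed half-plane or a closed quadrant. Let $J$ and $J'$ be disjoint compact segments of $\partial\Omega$ transverse to $Z$. In the case of a quadrant, assume that they lie on different sides and avoid the corner. Suppose that each orbit starting on $J$ runs through the interior of $\Omega$ until it reaches $J'$. Then, in affine coordinates, the transition map $J\to J'$ is a chain of type $(1,3d+2)$ for a half-plane and of type $(1,2d+1)$ for a quadrant.
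\end{lem}

\begin{proof}
After an affine change of variables we are in one of two situations:
\begin{itemize}
\item $\Omega=\{x\geqslant0\}$, $J\subset\{y<0\}$ and $J'\subset\{y>0\}$. We then set $\Psi(t,r)=\big(rt(1-t),\,r(2t-1)\big)$.
\item $\Omega=\{x\geqslant0,\,y\geqslant0\}$, $J\subset\{y=0\}$ and $J'\subset\{x=0\}$. We then set $\Psi(t,r)=\big(r(1-t),\,rt\big)$.
\end{itemize}
In both cases $\Psi$ maps $[0,1]\times(0,\infty)$ bijectively onto $\Omega\setminus\{0\}$. Its Jacobian determinant is $-r(1-2t+2t^2)$ and $-r$, respectively, so it is negative there. Hence $-\mathrm{adj}(D\Psi)\,(Z\circ\Psi)$ is a positive multiple of the pull-back of $Z$. It is polynomial, of degree at most $3d+2$ and $2d+1$, respectively. Finally, $\Psi$ is linear on each of the lines $t=0$ and $t=1$.
\end{proof}

\begin{prop}\label{chain}
If $\varphi$ is an increasing chain of type $(k,d)$ with $d\geqslant1$, then $\varphi(s)-s$ has at most $\Hi\big((d+3)(k+5)\big)$ sign changes.
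\end{prop}

\begin{proof}
If $g$ is affine and $\psi$ is a crossing map, then $g^{-1}\circ\psi\circ g$ is a crossing map of the same degree: it suffices to change the coordinate $y$. We can thus move all the affine maps to the left and, adding identities if necessary, write
\[
 \varphi=\varphi_{k+1}\circ\varphi_k\circ\dots\circ\varphi_1,
\]
where $\varphi_1,\dots,\varphi_k$ are crossing maps and $\varphi_{k+1}$ is affine. Since $\varphi$ is increasing, so is $\varphi_{k+1}$. It is therefore the crossing map of a field $\partial_x+(\lambda_1y+\lambda_0)\partial_y$. Conjugating everything by a translation, we may assume that all the arcs of orbit involved lie in $\{y>0\}$.

Define a piecewise polynomial vector field as follows:
\begin{itemize}
\item on $\{i-1<x<i,\ y>0\}$, for $i=1,\dots,k+1$, it is the horizontal translate of the field that defines $\varphi_i$;
\item on $\{0<x<k+1,\ y<0\}$ it is $-\partial_x$;
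\item on $\{x<0\}$ it is $y\partial_x-x\partial_y$, and on $\{x>k+1\}$ it is $y\partial_x-(x-k-1)\partial_y$.
\end{itemize}
For $s$ in the domain of $\varphi$, the orbit of $(\frac12,-s)$ passes successively through $(0,-s)$, $(0,s)$, $(k+1,\varphi(s))$ and $(k+1,-\varphi(s))$, and then arrives at $(\frac12,-\varphi(s))$. So $\varphi$ is a first return map of this field. The orbits stay in a large rectangle, which is divided into $k+3$ columns and $2$ rows. They avoid the vertices of this grid, and they cross its edges at points where the two adjacent fields are transverse to the edge and point to the same side. The result follows from Lemma~\ref{glue}.
\end{proof}

\begin{cory}\label{comb}
For $|\varepsilon|$ small, let $F_\varepsilon$ be a chain of type $(k,d)$ on a compact interval $J$. Suppose that $F_\varepsilon(s)$ is analytic in $(s,\varepsilon)$ and that $F_\varepsilon(s)=s+\varepsilon f(s)+O(\varepsilon^2)$. Let $g_1,g_2,g_3$ be increasing affine maps sending a compact interval $I$ into the interior of $J$. Then any linear combination $\sum_{i=1}^3c_i\,f\circ g_i$ has at most $\Hi\big((d+3)(3k+5)\big)$ sign changes on $I$.
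\end{cory}

\begin{proof}
Let $\lambda_i$ be the slope of $g_i$. On a neighbourhood of $I$ we have
\[
 \big(g_i^{-1}\circ F_{c_i\lambda_i\varepsilon}\circ g_i\big)(s)=s+\varepsilon c_if(g_i(s))+O(\varepsilon^2).
\]
For small $\varepsilon>0$, the composition $\varphi_\varepsilon$ of these three maps is an increasing chain of type $(3k,d)$ on $I$. Moreover $(\varphi_\varepsilon(s)-s)/\varepsilon$ tends to $\sum c_if(g_i(s))$ as $\varepsilon\to0$. It remains to apply Proposition~\ref{chain}.
\end{proof}

\section{Melnikov functions and the period function}\label{s3}

Let $R$ be an integrating factor of $X$ on $\PA$. The form $R(Q\,dx-P\,dy)$ is closed and vanishes along the periodic orbits. It is therefore the differential of an analytic function $H$ on $\PA$. This first integral has no critical points, so we may label the orbits as $\gamma_h=\{H=h\}$. From now on $T(h)$ is the period of $\gamma_h$.

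For an analytic vector field $Y=Y_1\partial_x+Y_2\partial_y$ on $\PA$, define the \emph{Melnikov function}
\[
 M(h)=\oint_{\gamma_h}dH(Y)\,dt=\oint_{\gamma_h}R\,(Y_1\,dy-Y_2\,dx).
\]
Along the orbits of $X+\varepsilon Y$ we have $\dot H=\varepsilon\,dH(Y)$. Hence, on any transverse section parametrized by $H$, the return map of this field is given by the Poincar\'e--Pontryagin formula
\begin{equation}\label{PP}
 h\longmapsto h+\varepsilon M(h)+O(\varepsilon^2).
\end{equation}

\begin{lem}\label{action}
If $Y$ is a Liouville field for $R$, then $M'=T$.
\end{lem}

\begin{proof}
Let $t$ be the time of $X$ measured from a transverse section. The forms $R\,dx\wedge dy$ and $dH\wedge dt$ coincide, because both give $dH$ when $X$ is inserted as their second argument. The differential of $R(Y_1\,dy-Y_2\,dx)$ is $\dv(RY)\,dx\wedge dy=R\,dx\wedge dy$. Stokes' Theorem then yields $M(h_2)-M(h_1)=\int_{h_1}^{h_2}T(h)\,dh$.
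\end{proof}

The derivative here is taken with respect to $h$, which is in general a transcendental coordinate. In the next proof we show that the passage to this coordinate is itself a chain.

\begin{prop}\label{deriv}
Let $X$ have degree at most $n$, with $n\geqslant2$, and let $dR/R$ and $Y$ be rational of degree at most $n$ on $\PA$. Let $J$ be a compact interval such that every $\gamma_h$ with $h\in J$ meets the line $\ell=\{x=0\}$ and is transverse to it. Then, for any $c_0,c_1,c_2\in\R$, the function $c_2M''+c_1M'+c_0M$ has at most $\Hi(85n^2)$ sign changes in the interior of $J$.
\end{prop}

\begin{proof}
By transversality, $\gamma_h\cap\ell$ consists of a constant number $q$ of points $(0,y_1(h)),\dots,(0,y_q(h))$, which depend analytically on $h$. We number them in the order in which the orbit visits them. They sweep out pairwise disjoint compact segments $I_1,\dots,I_q$, and we set $I_{q+1}=I_1$. A Jordan curve crosses a line in opposite directions at two intersection points that are consecutive on the line. So $P(0,y)$ has at least $q-1$ sign changes, and consequently $q\leqslant n+1$.

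Write $Y=Y_0/g$, where $Y_0$ and $g$ have degree at most $n$ and $g>0$ on $\PA$. The polynomial field $gX+\varepsilon Y_0$ has degree at most $2n$, and its orbits in $\PA$ are those of $X+\varepsilon Y$. For small $\varepsilon$, the orbits that start near $I_i$ run through one of the half-planes bounded by $\ell$ and arrive near $I_{i+1}$. By Lemma~\ref{pass}, the return map $\Pi_\varepsilon$ on a neighbourhood of $I_1$, written in the coordinate $y$, is a chain of type $(q,6n+2)$.

We claim that $E(y)=H(0,y)$ is a chain of type $(1,4n+3)$ on a neighbourhood of $I_1$. To see this, take a segment $[y_-,y_+]$ of $\ell\cap\PA$ that contains $I_1$ in its interior and on which $P\neq0$. There $E'=-RP$ does not vanish, and
\[
 \frac{E''}{E'}=\frac{\partial_yR}{R}+\frac{\partial_yP}{P}=\frac{p_1(y)}{p_0(y)},
\]
where $p_0$ and $p_1$ are polynomials of degree at most $2n$ with $p_0>0$ on $[y_-,y_+]$. Consider the system
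\[
 \dot y=-p_0(y),\qquad \dot w=p_0(y)+p_1(y)\,w ,
\]
which has degree at most $2n+1$. A direct computation shows that $E(y)+E'(y)w$ is a first integral. Thus, for $s\in(y_-,y_+]$, the orbit of $(s,0)$ is the graph $w=(E(s)-E(y))/E'(y)$, followed in the direction of decreasing $y$. It enters the quadrant $\{y\geqslant y_-,\ w\geqslant0\}$ transversally and stays in its interior until it meets $\{y=y_-\}$, also transversally, at the height
\[
 w=\frac{E(s)-E(y_-)}{E'(y_-)} .
\]
This is an invertible affine function of $E(s)$, so the claim follows from Lemma~\ref{pass}.

The claim also applies to $E^{-1}$. Therefore $F_\varepsilon=E\circ\Pi_\varepsilon\circ E^{-1}$ is a chain of type $(n+3,6n+2)$ on $J$, and it has the expansion \eqref{PP}. Fix a compact interval in the interior of $J$. By Corollary~\ref{comb}, for all small $\delta>0$ the function
\[
 c_2\,\frac{M(h+\delta)-2M(h)+M(h-\delta)}{\delta^2}+c_1\,\frac{M(h+\delta)-M(h)}{\delta}+c_0M(h)
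\]
has at most $\Hi\big((6n+5)(3n+14)\big)$ sign changes on it. We conclude by letting $\delta\to0$ and noting that $(6n+5)(3n+14)\leqslant85n^2$ for $n\geqslant2$.
\end{proof}

The following elementary lemma takes care of the zeros of even multiplicity.

\begin{lem}\label{even}
Let $f$ be an analytic function with at least $N$ isolated zeros in an open interval, and let $g$ be continuous and positive there. Then $f+\vartheta g$ has at least $N$ sign changes for some $\vartheta\in\R$.
\end{lem}

\begin{proof}
Among $N$ isolated zeros of $f$, suppose that $N_0$ have odd multiplicity, $N_+$ are local maxima and $N_-$ are local minima. For small $\vartheta>0$ the function $f\pm\vartheta g$ has at least $N_0+2N_\pm$ sign changes. One of these two numbers is at least $N$.
\end{proof}

\section{A distinguished case: odd degree}\label{s4}

For odd $n$ the system \eqref{loud} is reversible with respect to both axes, and its period is four times the time map of a Dirichlet problem. The comparison of the identities \eqref{orth} and \eqref{second} below is the idea that we borrow from \cite{KLO}.

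\begin{proof}[Proof of Theorem~\ref{C}]
Set $u=x^{n-1}$. The period annulus lies in the strip where $1-Bu>0$, because the zeros of $1-Bu$ give invariant lines. In this strip define
\[
 \mu(x)=\exp\int_0^x\frac{F\xi^{n-2}}{1-B\xi^{n-1}}\,d\xi\quad\text{and}\quad z=\int_0^x\frac{\mu(\xi)}{1-B\xi^{n-1}}\,d\xi .
\]
Then $\dot z=-\mu y$ and $\ddot z+\Phi(z)=0$, where $\Phi(z)=\mu(x)\,x\,(1+Du)$ is an odd function of $z$. Moreover
\begin{equation}\label{stiff}
 \Phi'(z)=(1-Bu)(1+nDu)+Fu(1+Du)=1+\alpha u+\beta u^2 .
\end{equation}
If $\alpha=\beta=0$, then the equation is linear and the center is isochronous. Assume henceforth that $(\alpha,\beta)\neq(0,0)$. For $z>0$ the variable $u$ is positive and $du/dz>0$, so $\Phi''(z)$ has the sign of $\alpha+2\beta u$.

We parametrize the periodic orbits by their amplitude $r>0$. Let $z(t;r)$ be the solution with $z(0)=r$ and $\dot z(0)=0$, and let $\tau(r)$ be its first positive zero. The period is $4\tau(r)$. We have $\Phi(r)>0$, and $v=-\dot z$ is positive on $(0,\tau]$. Both $v$ and $w=\partial_rz$ solve the equation $\mathcal L\psi=0$, where $\mathcal L\psi=\ddot\psi+\Phi'(z)\psi$. Since $w(0)=1$ and $\dot w(0)=0$, their Wronskian is
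\begin{equation}\label{wr}
 \dot wv-w\dot v=-\Phi(r)<0 .
\end{equation}
Hence $w/v$ is strictly decreasing on $(0,\tau]$. Differentiating $z(\tau(r);r)=0$ gives $\tau'(r)=w(\tau)/v(\tau)$.

Suppose that $\tau'(r)=0$. Then $w(\tau)=0$, $w>0$ on $[0,\tau)$ and, by \eqref{wr}, $\dot w(\tau)<0$. For any smooth $\psi$ with $\dot\psi(0)=0$, integration by parts gives
\begin{equation}\label{green}
 \int_0^\tau w\,\mathcal L\psi\,dt=-\psi(\tau)\,\dot w(\tau).
\end{equation}
The function $\psi=\Phi(z)$ satisfies $\mathcal L\psi=\Phi''(z)v^2$, $\dot\psi(0)=0$ and $\psi(\tau)=0$. Therefore
\begin{equation}\label{orth}
 \int_0^\tau\Phi''(z)\,v^2w\,dt=0 .
\end{equation}
This forces $\Phi''$ to change sign on $(0,r)$, and so $\alpha\beta<0$. This proves $(b)$. It also shows that there is $t_0\in(0,\tau)$ such that $\Phi''(z(t))$ has the sign of $\beta$ on $(0,t_0)$ and the opposite sign on $(t_0,\tau)$.

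Now take $\psi=\partial_r^2z$, which satisfies $\mathcal L\psi=-\Phi''(z)w^2$ and $\dot\psi(0)=0$. Differentiating $z(\tau(r);r)=0$ twice and using $\tau'(r)=0$, we get $\psi(\tau)=v(\tau)\tau''(r)$. By \eqref{green} and \eqref{wr},
\begin{equation}\label{second}
 \Phi(r)\,\tau''(r)=-\int_0^\tau\Phi''(z)\,w^3\,dt .
\end{equation}
Set $\kappa=w(t_0)/v(t_0)$. Thanks to \eqref{orth}, the last integral equals $\int_0^\tau\Phi''(z)\,w\,(w^2-\kappa^2v^2)\,dt$. As $w/v$ is positive and decreasing, this integrand has the sign of $\beta$ on both sides of $t_0$. So $\tau''(r)$ is nonzero and has the sign of $-\beta$, which is that of $\alpha$.

Thus all the zeros of $\tau'$ are simple and $\tau''$ has the same sign at each of them. It follows that there is at most one. This proves $(c)$ and completes the proof of $(a)$.
\end{proof}

\section{Proofs of Theorems A and B}\label{s5}

\begin{proof}[Proof of Theorem~\ref{A}]
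Take any finite collection of critical periodic orbits in $\PA$. They are nested and, after a translation, we may assume that they all surround the origin. They lie in the interior of a compact subannulus $\bigcup_{h\in K}\gamma_h$, and every orbit of this subannulus meets $\ell=\{x=0\}$. In particular $\ell$ is not invariant, so $P(0,y)\not\equiv0$ and at most $n$ of these orbits are tangent to $\ell$.

Removing the corresponding values of $h$ divides $K$ into at most $n+1$ intervals. Suppose that one of them contains $N$ orbits of our collection. These lie in the interior of a compact interval $J$ to which Proposition~\ref{deriv} applies. By Lemma~\ref{even}, there is $\vartheta\in\R$ such that $T'+\vartheta T$ has at least $N$ sign changes in the interior of $J$. By Lemma~\ref{action}, this function is $M''+\vartheta M'$. Hence $N\leqslant\Hi(85n^2)$, and the collection has at most $(n+1)\Hi(85n^2)+n$ elements.

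To prove the last assertion, write $(\dv X)/P=-r_1(x)/r_0(x)$ with $r_0$ and $r_1$ coprime. Then $r_0$ divides $P$, and both $r_0$ and $r_1$ have degree at most $n$. Each real zero of $r_0$ gives an invariant vertical line, which no periodic orbit can meet. So we may assume that $r_0>0$ on $\PA$. Then $R=\exp\int(r_1/r_0)\,dx$ is an integrating factor on $\PA$, and $Y=y\partial_y$ is a Liouville field for it.
\end{proof}

\begin{obs}
Theorem~\ref{A} also applies to quasi-homogeneous integrating factors with $dR/R$ rational. Indeed, if $px\,\partial_xR+qy\,\partial_yR=\kappa R$ with $\kappa+p+q\neq0$, then $(px\partial_x+qy\partial_y)/(\kappa+p+q)$ is a Liouville field.

When $R$ itself is rational of degree at most $n$ on $\PA$, the problem is easier and no Liouville field is required. In that case $Y=(-Q\partial_x+P\partial_y)/\big(R(P^2+Q^2)\big)$ is rational of degree at most $3n$ on $\PA$ and $dH(Y)=1$, so that $M=T$. The proof above, applied to $M'+\vartheta M$, gives the same bound with $3n$ in place of $n$.
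\end{obs}

For Theorem~\ref{B} we use coordinates in which $m$ becomes a coefficient. They are singular along $\{x=0\}$, so we first cut out a thin strip around this line.

\begin{proof}[Proof of Theorem~\ref{B}]
Since the origin is a center, the line $\{x=0\}$ is not invariant and $a(0)\neq0$. Changing $y$ to $-y$ if necessary, we assume that $a(0)>0$. The period annulus lies in the vertical strip around the origin where $a(x^m)>0$. There we set
\[
 \mu(x)=\exp\int_0^x\frac{\xi^{m-1}c(\xi^m)}{a(\xi^m)}\,d\xi,\qquad R=\frac{\mu(x)^2}{a(x^m)},\qquad
 H=\frac{\mu(x)^2y^2}{2}+\int_0^xR(\xi)\,\xi\,b(\xi^m)\,d\xi .
\]
One checks that $dH=R(Q\,dx-P\,dy)$, where $X=P\partial_x+Q\partial_y$ is the field \eqref{type}. Let $M$ be the Melnikov function of the Liouville field $y\partial_y$, so that $M'=T$. Since $H(0,y)=y^2/2$, the orbit $\gamma_h$ meets $\{x=0\}$ exactly at the points $(0,\pm s)$ with $s=\sqrt{2h}$, and it does so transversally.

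Suppose that there are at least $N$ critical periodic orbits. By Lemma~\ref{even}, for some $\vartheta\in\R$ the function $h^2T'(h)+\vartheta hT(h)$ has at least $N$ sign changes as $s$ varies in a suitable compact interval $I$. Let $J$ be a slightly larger compact interval, still corresponding to orbits of the period annulus.

Take $\sigma=\pm1$, $s$ near $J$, and $\eta,\varepsilon$ near zero. The orbit of $X+\varepsilon y\partial_y$ through $(\sigma\eta,-\sigma s)$ enters the half-plane $\{\sigma x>\eta\}$ transversally. It leaves it, also transversally, at a point $(\sigma\eta,\sigma G^\sigma_{\eta,\varepsilon}(s))$ that depends analytically on $(s,\eta,\varepsilon)$. As $H$ is even in $y$, the map $G^\sigma_{\eta,0}$ is the identity. Hence
\[
 F_{\eta,\varepsilon}(s):=\big(G^{-1}_{\eta,\varepsilon}\circ G^{+1}_{\eta,\varepsilon}\big)(s)=s+\varepsilon f_\eta(s)+O(\varepsilon^2),
\]
where the superscripts are the values of $\sigma$ and $f_\eta(s)$ is analytic in $(s,\eta)$. For $\eta=0$ this is the return map to the negative $y$-axis, and \eqref{PP} gives
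\begin{equation}\label{f0}
 f_0(s)=M(s^2/2)/s .
\end{equation}

Now fix a small $\eta>0$. On each half-plane $\{\sigma x>0\}$, the functions $u=x^m$ and $w=y/x$ are analytic coordinates. In them $X+\varepsilon y\partial_y$ becomes
\[
 \dot u=-m\,u\,w\,a(u),\qquad \dot w=b(u)+\varepsilon w+\big(a(u)+u\,c(u)\big)w^2 ,
\]
which is polynomial of degree at most $d+2$. The arc that defines $G^\sigma_{\eta,\varepsilon}(s)$ lies in a half-plane bounded by the line $u=(\sigma\eta)^m$. It goes from the point $w=-s/\eta<0$ of this line to the point $w=G^\sigma_{\eta,\varepsilon}(s)/\eta>0$. By Lemma~\ref{pass}, $F_{\eta,\varepsilon}$ is a chain of type $(2,3d+8)$ on $J$.

Set $\kappa_\pm=\sqrt{1\pm\delta}$ with $\delta>0$ small. By Corollary~\ref{comb}, the function
\[
 \frac{\kappa_+f_\eta(\kappa_+s)-2f_\eta(s)+\kappa_-f_\eta(\kappa_-s)}{\delta^2}
 +\vartheta\,\frac{\kappa_+f_\eta(\kappa_+s)-f_\eta(s)}{\delta}
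\]
has at most $\Hi\big(11(3d+11)\big)$ sign changes on $I$. We let first $\eta\to0$ and then $\delta\to0$. By \eqref{f0} we have $\kappa_\pm f_0(\kappa_\pm s)=M(h\pm\delta h)/s$ with $h=s^2/2$, so the limit is
\[
 \frac{h^2M''(h)+\vartheta hM'(h)}{s}=\frac{h^2T'(h)+\vartheta hT(h)}{s}.
\]
Therefore $N\leqslant\Hi(33d+121)$. The family \eqref{loud} corresponds to $m=n-1$, $a(u)=1-Bu$, $b(u)=1+Du$ and $c=F$, for which we can take $d=1$.
\end{proof}

\appendix

\section{A technical result for the proof of Proposition \ref{chain}}\label{ap}

Smoothing a discontinuous vector field by convex combinations is a classical device, see \cite{ST}. We need a version that produces a polynomial field whose degree does not grow with the accuracy. This is achieved by placing the cells of a grid at widely separated scales.

Let $a_0<\dots<a_p$ and $b_0<\dots<b_q$, and set $U=(a_0,a_p)\times(b_0,b_q)$. Let $Z$ be a piecewise vector field that coincides on each cell $(a_{i-1},a_i)\times(b_{j-1},b_j)$ with a polynomial field $Z_{ij}$ of degree at most $d$. Let $\Sigma$ be a compact segment inside a cell and transverse to $Z$, and let $I$ be a compact segment in the interior of $\Sigma$. We assume that the orbit of each $s\in I$ has a first return $\varphi(s)$ to $\Sigma$, which lies in the interior of $\Sigma$. We also assume that, until then, this orbit stays in $U$, avoids the vertices of the grid and meets the edges finitely many times. At each of these meetings the two adjacent fields are required to be transverse to the edge and to point to the same side.

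\begin{lem}\label{glue}
Under these assumptions, $\varphi(s)-s$ has at most $\Hi\big((d+3)(p+q)\big)$ sign changes on $I$.
\end{lem}

\begin{proof}
\emph{Step 1: a rational partition of unity.} For $L>1$ and $t>0$, set $e_j(t)=t/(t+L^j)$ and
\[
 \xi(t)=a_0+\sum_{i=1}^p(a_i-a_{i-1})\,e_{2i}(t),\qquad \chi_i(t)=e_{2i-1}(t)-e_{2i+1}(t)\quad(1\leqslant i\leqslant p).
\]
The map $\xi$ is an increasing analytic diffeomorphism from $(0,\infty)$ onto $(a_0,a_p)$. The functions $\chi_i$ are positive and their sum is $e_1-e_{2p+1}<1$.

As $L\to\infty$, both $\xi(L^{2i+1/2})$ and $\xi(L^{2i+3/2})$ tend to $a_i$ for $i=0,\dots,p$. Consequently, given $\rho>0$, the following holds for all large $L$:
\begin{itemize}
\item If $\xi(t)\geqslant a_i+\rho$, then $t>L^{2i+3/2}$ and so $\chi_i(t)\leqslant1-e_{2i+1}(t)\leqslant L^{-1/2}$.
\item If $\xi(t)\leqslant a_{i-1}-\rho$, then $t<L^{2i-3/2}$ and so $\chi_i(t)\leqslant e_{2i-1}(t)\leqslant L^{-1/2}$.
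\item If $a_0+\rho\leqslant\xi(t)\leqslant a_p-\rho$, then $L^{3/2}<t<L^{2p+1/2}$ and so $\sum_i\chi_i(t)\geqslant1-2L^{-1/2}$.
\end{itemize}
Define $\hat\xi(\hat t)$ and $\hat\chi_j(\hat t)$ in the same way from $b_0,\dots,b_q$, and consider on $U$ the analytic vector field
\[
 Z_L(x,y)=\sum_{i,j}\chi_i\big(\xi^{-1}(x)\big)\,\hat\chi_j\big(\hat\xi^{-1}(y)\big)\,Z_{ij}(x,y).
\]
These fields are uniformly bounded. By the estimates above, they converge to $Z_{ij}$ uniformly on compact subsets of the corresponding cell. Near a point of an edge that is not a vertex, $Z_L$ differs from a convex combination of the two adjacent fields by an error that tends uniformly to zero.

\emph{Step 2: convergence of the return maps.} Let $L\to\infty$ and $s_L\to s$ in $I$. The solutions of $Z_L$ starting at $s_L$ are uniformly Lipschitz, so the Arzel\`a--Ascoli Theorem applies to them. Any limit curve is a solution of $Z_{ij}$ while it lies in the corresponding cell. Near each point where the orbit of $s$ under $Z$ meets an edge, the component of $Z_L$ in the direction of crossing is bounded below by a positive constant independent of large $L$. A limit curve that reaches such a point therefore crosses the edge in a single instant. By induction on the number of crossings, every limit curve follows the orbit of $s$ under $Z$ until slightly after its return to $\Sigma$.

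For large $L$ the field $Z_L$ is transverse to $\Sigma$. It follows that its first return map $\varphi_L$ is defined and analytic on $I$, and that $\varphi_L\to\varphi$ uniformly. If $\varphi(s)-s$ has at least $N$ sign changes, then so does $\varphi_L(s)-s$ for large $L$. By analyticity, $\varphi_L$ then has at least $N$ isolated fixed points. These lie on distinct limit cycles of $Z_L$, because a periodic orbit meets a transverse segment only once.

\emph{Step 3: the degree.} We pull $Z_L$ back to the open first quadrant by $(t,\hat t)\mapsto(\xi(t),\hat\xi(\hat t))$. Write
\[
 \Delta(t)=\prod_{i=1}^p(t+L^{2i}),\qquad \Gamma(t)=\prod_{i=0}^p(t+L^{2i+1}),\qquad \xi'=\Lambda/\Delta^2 .
\]
Here $\Lambda$ is a polynomial of degree at most $2p-2$ that is positive for $t>0$. Define $\hat\Delta$, $\hat\Gamma$ and $\hat\Lambda$ similarly. The components of
\[
 (W_1,W_2)=\Gamma\,\hat\Gamma\,(\Delta\hat\Delta)^d\sum_{i,j}\chi_i(t)\,\hat\chi_j(\hat t)\,Z_{ij}\big(\xi(t),\hat\xi(\hat t)\big)
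\]
are polynomials of degree at most $(d+1)(p+q)+2$. In the quadrant, the pull-back of $Z_L$ is a positive multiple of
\[
 \Delta^2\hat\Lambda\,W_1\,\partial_t+\hat\Delta^2\Lambda\,W_2\,\partial_{\hat t}.
\]
This field is polynomial of degree at most $(d+3)(p+q)$ and has at least $N$ limit cycles, which proves the lemma.
\end{proof}

\end{document}
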